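\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Rpp}{\mathbb R_{++}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\tF}{\widetilde F}
\newcommand{\tr}{\widetilde r}
\newcommand{\td}{\widetilde\delta}

\title{A direct proof of stochastic persistence\\
in degenerate Lotka--Volterra food chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bena\"im, Bourquin and Nguyen proved that a Lotka--Volterra food chain whose top or
bottom species is perturbed by noise is stochastically persistent when its
noise-corrected drift has a positive equilibrium. We give a short proof of their
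theorem, and of their polynomial and exponential rates of convergence, by writing down
a Lyapunov function whose drift inequality holds pointwise. Invasion rates, boundary
invariant measures and the general theory of persistence are not used. The proof also
shows that noise on any one species is enough, and that the rate is exponential as soon
as the noisy species are subject to intra-specific competition.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X_1(t),\dots,X_n(t)$ be the densities of $n$ species arranged in a chain, species
$i+1$ feeding on species $i$. In a fluctuating environment they are modelled by
\begin{equation}\label{model}
dX_i(t)=X_i(t)F_i(X(t))\,dt+\sigma_iX_i(t)\,dB^i_t,\qquad i=1,\dots,n,
\end{equation}
where the $B^i$ are independent Brownian motions and
\[
F_i(x)=r_i+a_{i,i-1}x_{i-1}-a_{ii}x_i-a_{i,i+1}x_{i+1}.
\]
Here and below, terms that involve a species outside $\{1,\dots,n\}$ are omitted. The
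bottom species has growth rate $r_1=a_{10}>0$, and $r_i=-a_{i0}<0$ for $i\ge2$. The
predation rates $a_{i,i\pm1}$ and the competition rate $a_{11}$ are positive, while
$a_{ii}\ge0$ for $i\ge2$ and $\sigma_i\ge0$ for all $i$.

Persistence criteria for this model are due to T.~Gard and T.~Hallam \cite{GH} in the
absence of noise, and to A.~Hening and D.~Nguyen \cite{HNa,HNb} for non-degenerate
noise. M.~Bena\"im, A.~Bourquin and D.~Nguyen \cite{BBN} then treated degenerate noise,
assuming only that $\sigma_1>0$ or $\sigma_n>0$. They showed that if an explicit
constant $\td(n)$ is positive, then the law of the process converges to a unique
invariant probability measure on the open orthant, this measure has a smooth density,
and the rate of convergence is at least polynomial.

The main difficulty is to keep the process away from the boundary. In \cite{BBN} this
is done by combining the description of the boundary invariant measures and their
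invasion rates from \cite{HNa,HNb}, a minimax lemma from \cite{SBA}, and the general
persistence theorem of \cite{B}. The polynomial rate then requires a separate argument
with stopping times. More recently, J.~Ramirez Osorio \cite{RO} found a short
verification of the invasion condition for a large class of Lotka--Volterra systems.
It assumes non-degenerate noise and $a_{ii}>0$ for all $i$, and it still relies on a
general persistence theorem, that of \cite{HNc}.

Our purpose is to replace all these steps by one computation with the generator. For
each level $k$ we define a function $V_k$, which adds the biomass above level $k$ to
a weighted sum of $-\ln x_1,\dots,-\ln x_k$. If species $k$ is rare, the species above
it starve and $V_k$ has negative drift. If species $k$ is not rare, then
$V_k\le V_{k-1}$. Consequently, in the sum
\[
W=V_0^q+\lambda V_1^q+\dots+\lambda^nV_n^q\qquad(q>1,\ \lambda\text{ small}),
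\]
any term whose drift has the wrong sign is dominated by the terms before it. Apart
from textbook facts, we quote only H\"ormander's theorem and the Foster--Lyapunov
criteria, versions of which are also used in \cite{BBN}.

Several ingredients are borrowed. Weighted sums of logarithms are the classical
persistence functions, as in \cite{GH}, and functions of the form ``biomass minus
logarithms'' appear in \cite{B,BBN}. M.~Bena\"im, L.~Hahn and O.~Tough \cite{BHT} use the
exponential of such a function as a pointwise Lyapunov function for one face of a
two-species model. Patching local Lyapunov functions together is a familiar strategy,
see for instance \cite{AKM}. Our irreducibility argument follows the plan of
\cite{BBN}. What we believe to be new is the family $(V_k)$, the way it is summed, and
the bracket computation for noise on an intermediate species.

\paragraph*{Outline of contents}
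Section~\ref{sec:results} fixes the notation and states the results. In
Section~\ref{sec:pers} we construct the Lyapunov function and prove persistence.
Section~\ref{sec:rate} derives the rates. The appendix proves two known facts about the
deterministic chain, so that no result of \cite{BBN} is needed.

\section{Notations and results}\label{sec:results}

\subsection{Notations}

We work on $\Rpp=(0,\infty)^n$. The solution of \eqref{model} starting at $x\in\Rpp$
is $X^x$; we shall see that it stays in $\Rpp$ for all time. Its transition kernel is
$P_t$, the set of its invariant probability measures is $\mathcal P_{inv}(\Rpp)$, and
\[
\Pi^x_tf=\frac1t\int_0^tf(X^x(s))\,ds .
\]
For a signed measure $\mu$ we put $\|\mu\|_f=\sup_{|g|\le f}|\mu g|$, so that $f=1$
gives the total variation norm. A function on $\Rpp$ is \emph{proper} if its sublevel
sets are compact subsets of $\Rpp$. An example is
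\[
\rho(x)=\sum_{i=1}^n(x_i-\ln x_i)\ge1 .
\]
The generator and the carr\'e du champ are
\[
Lg=\sum_ix_iF_i\,\partial_ig+\frac12\sum_i\sigma_i^2x_i^2\,\partial_i^2g,
\qquad
\Gamma(g)=\sum_i\sigma_i^2(x_i\partial_ig)^2,
\]
and they satisfy $L\varphi(g)=\varphi'(g)Lg+\frac12\varphi''(g)\Gamma(g)$. The letters
$c,C$ stand for positive constants that do not depend on $x$ and may change from line
to line.

\subsection{Preliminaries}

Put $\tr_i=r_i-\sigma_i^2/2$ and $\tF_i=F_i-\sigma_i^2/2$, so that $L\ln x_i=\tF_i$.
We write $\tF(x)=\tr-Ax$, where the $k$-th column of the matrix $A$ is
\begin{equation}\label{column}
A_k=a_{k-1,k}\,e_{k-1}+a_{kk}\,e_k-a_{k+1,k}\,e_{k+1}.
\end{equation}
Let $D_0=1$, $D_1=a_{11}$, $\td(1)=\tr_1$ and, for $k\ge2$,
\begin{equation}\label{rec}
D_k=a_{kk}D_{k-1}+a_{k,k-1}a_{k-1,k}D_{k-2},\qquad
\td(k)=a_{k,k-1}\td(k-1)+\tr_kD_{k-1}.
\end{equation}
All the $D_k$ are positive, and
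\[
\td(n)=\sum_{k=1}^n\tr_kD_{k-1}\prod_{l=k+1}^na_{l,l-1}.
\]
This is the constant of \cite{BBN}. There $D_k$ is written as
$\sum_\alpha\prod_{j\le k}a_{j,\alpha(j)}$, with $\alpha$ running over the products of
disjoint transpositions $(i\;i+1)$ of $\{1,\dots,k\}$. Separating the cases
$\alpha(k)=k$ and $\alpha(k)=k-1$ gives \eqref{rec}.

The next proposition is Gaussian elimination for the tridiagonal matrix $A$; compare
\cite{HNb,BBN,VBTF}. It is proved in Appendix~\ref{app:alg}.

\begin{proposition}\label{prop:alg}
Let $m_k=\prod_{l=2}^ka_{l,l-1}$ and $w_k=D_{k-1}/m_k>0$. For $1\le k\le n$,
\begin{equation}\label{elim}
\sum_{i=1}^kw_i\tF_i(x)=\frac{\td(k)-D_kx_k}{m_k}-w_ka_{k,k+1}x_{k+1}.
\end{equation}
The matrix $A$ is invertible. If $\td(n)>0$, then $\td(k)>0$ for all $k\le n$, and the
zero $p=A^{-1}\tr$ of $\tF$ lies in $\Rpp$.
\end{proposition}

\subsection{Main results}

We begin with persistence.

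\begin{theorem}\label{thm:pers}
Assume that $\td(n)>0$ and that $\sigma_j>0$ for at least one $j$. Then:
\begin{itemize}
\item[(a)] $\mathcal P_{inv}(\Rpp)$ has exactly one element $\Pi$.
\item[(b)] $\Pi$ has a $\mathcal C^\infty$ density with respect to Lebesgue measure on
$\Rpp$.
\item[(c)] For every $x\in\Rpp$, $P_t(x,\cdot)\to\Pi$ in total variation. For every
$x\in\Rpp$ and $f\in L^1(\Pi)$, $\Pi^x_tf\to\Pi f$ almost surely on the event that
these averages are defined, that is, $\Pi^x_t|f|<\infty$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The averages in (c) are always defined when $f$ is locally bounded. For general $f$
the proviso is implicit in \cite{BBN}, and it cannot be dropped. Indeed, if $n\ge3$,
then $f(y)=|y-x|^{-2}$ is in $L^1(\Pi)$ by (b), whereas $\Pi^x_tf=\infty$ almost surely
because $|X^x(s)-x|^2=O(s\ln\ln(1/s))$ as $s\to0$.
\end{remark}

The rate of convergence is expressed in terms of
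\[
q_*=1+\min\{2a_{i0}/\sigma_i^2\;:\;\sigma_i>0,\ a_{ii}=0\}\in(1,\infty],
\qquad\min\emptyset=\infty .
\]

\begin{theorem}\label{thm:rate}
Under the assumptions of Theorem~\ref{thm:pers}, the following hold.
\begin{itemize}
\item[(a)] For all $1<q<q_*$ and $1\le\beta\le q$,
\[
\lim_{t\to\infty}t^{\beta-1}\|P_t(x,\cdot)-\Pi\|_{\rho^{q-\beta}}=0,\qquad x\in\Rpp .
\]
\item[(b)] If $a_{ii}>0$ for every $i$ such that $\sigma_i>0$, there are
$\theta,\varsigma>0$ such that
\[
\lim_{t\to\infty}e^{\varsigma t}\|P_t(x,\cdot)-\Pi\|_{e^{\theta\rho}}=0,\qquad x\in\Rpp .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:pers} with $j\in\{1,n\}$ is \cite[Theorem 2.6]{BBN}.
Theorem~\ref{thm:rate} contains \cite[Theorem 2.7]{BBN}, with $W_q=\rho^q$ and
$\widehat W=e^{\theta\rho}$. The exponents $q$ obtained there are all smaller than
$1+2\min_{i\ge2}a_{i0}/\max_i\sigma_i^2\le q_*$, and the exponential rate is obtained
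there when all the $a_{ii}$ are positive. Part (b) also covers, for example, every
chain in which only the bottom species is noisy. We do not revisit the results of
\cite{BBN} on extinction or on general drifts $F$.
\end{remark}

\section{Stochastic persistence}\label{sec:pers}

\subsection{Some mathematical tools}

We use two classical theorems. The first is H\"ormander's theorem \cite{H}, in the
form given for diffusions by K.~Ichihara and H.~Kunita \cite{IK}. The bracket of two
vector fields is $[V,Z]=DZ\,V-DV\,Z$.

\begin{theorem}\label{thm:horm}
Let $dY=Z(Y)\,dt+\sum_i\sigma_ie_i\,dB^i$ be a non-explosive diffusion on $\RR^n$ with
$Z$ smooth. Let $\mathfrak g$ be the smallest Lie algebra of vector fields that
contains the $\sigma_ie_i$ and is stable under $V\mapsto[V,Z]$. If $\mathfrak g$ spans
$\RR^n$ at every point, then for $t>0$ the transition probabilities have densities
$p_t(y,z)$ that are smooth in $(y,z)$, and every invariant probability measure has a
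smooth density.
\end{theorem}

The second gathers the Foster--Lyapunov criteria.

\begin{theorem}\label{thm:FL}
Assume that $X$ is non-explosive in $\Rpp$, that the chain with kernel $P_1$ is
irreducible, and that compact sets are petite for this chain. Let
$W:\Rpp\to[1,\infty)$ be proper and $\mathcal C^2$.
\begin{itemize}
\item[(a)] If $LW\le C-cW^{1-1/q}$ for some $q>1$, then there is a unique invariant
probability measure $\Pi$, and
$t^{\beta-1}\|P_t(x,\cdot)-\Pi\|_{W^{1-\beta/q}}\to0$ for all $x$ and $1\le\beta\le q$.
\item[(b)] If $LW\le C-cW$, then in addition there is $\varsigma>0$ such that
$e^{\varsigma t}\|P_t(x,\cdot)-\Pi\|_W\to0$ for all $x$.
\end{itemize}
\end{theorem}

Part (a) is \cite[Proposition 3.9, Theorems 3.10 and 3.11]{DFG}, with
$\phi(v)=\frac c2v^{1-1/q}$ and a sublevel set of $W$ as petite set. Part (b) is
\cite[Theorem 6.1]{MT}. By definition of irreducibility and petiteness, both
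assumptions on $P_1$ hold as soon as
\begin{equation}\label{minor}
\sum_{l\ge1}2^{-l}P_{l+1}(x,\cdot)\ge g(x)\,\nu(\cdot),\qquad x\in\Rpp,
\end{equation}
for a non-zero measure $\nu$ and a function $g$ whose infimum on each compact set is
positive.

\subsection{The Lyapunov function}\label{sec:lyap}

In this part we assume that $\td(n)>0$, we fix $q\in(1,q_*)$, and we prove the
following.

\begin{proposition}\label{prop:W}
There is a smooth function $W\ge\max(1,c\rho^q)$ on $\Rpp$ such that
\[
LW\le C-cW^{1-1/q}.
\]
\end{proposition}

We first weigh the species so that each act of predation loses half of the biomass
involved. Let $u_1=1$ and $u_{i+1}a_{i+1,i}=\frac12u_ia_{i,i+1}$, and set
\[
U_k=\sum_{i>k}u_ix_i\quad(0\le k\le n),\qquad U=U_0,\qquad
R=1+\sum_{i=1}^nx_i(1+a_{ii}x_i+x_{i+1}).
\]
By the choice of the weights,
\begin{equation}\label{LUk}
LU_k=u_{k+1}a_{k+1,k}\,x_kx_{k+1}
+\sum_{i>k}u_ix_i\Big(r_i-a_{ii}x_i-\frac12a_{i,i+1}x_{i+1}\Big),
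\end{equation}
the first term being absent for $k=0$ and $k=n$. Since $q<q_*$, each $i$ satisfies
$a_{ii}>0$ or $r_i+\frac{q-1}2\sigma_i^2<0$. In both cases
$x_i(r_i+\frac{q-1}2\sigma_i^2-a_{ii}x_i)\le C-c\,x_i(1+a_{ii}x_i)$. Hence there are
$b,\kappa>0$ such that
\begin{equation}\label{LU}
LU\le LU+\frac{q-1}2\sum_i\sigma_i^2u_ix_i\le b-\kappa R .
\end{equation}

For $0\le k\le n$, we now define
\begin{equation}\label{Vk}
V_k=M+\eps U+\frac1\eps\,U_k-\sum_{i\le k}w_i\ln\frac{x_i}\eta .
\end{equation}

\begin{lemma}\label{lem:V}
The constants $\eta,\eps>0$ and $M\ge1$ can be chosen so that:
\begin{itemize}
\item[(a)] For $1\le k\le n$, $LV_k\le-\eps\kappa R$ at every point where
$V_k>V_{k-1}$.
\item[(b)] For $0\le j,k\le n$, everywhere on $\Rpp$,
\[
V_k\ge1,\qquad V_n\ge c\rho,\qquad LV_k\le CR,\qquad
\Gamma(V_k)\le C\Big(1+\sum_i\sigma_i^2x_i^2\Big)\le CRV_j .
\]
\end{itemize}
\end{lemma}

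\begin{proof}
(a) All the $\td(k)$ are positive, so we can choose $\eta$ with
$D_k\eta\le\td(k)/2$ for $1\le k\le n$ and $a_{k+1,k}\,\eta\le a_{k+1,0}/2$ for
$1\le k<n$. Since
\[
V_k-V_{k-1}=-\frac{u_kx_k}\eps-w_k\ln\frac{x_k}\eta ,
\]
the inequality $V_k>V_{k-1}$ forces $x_k<\eta$. At such a point \eqref{LUk} gives
$LU_k\le-\frac12u_{k+1}a_{k+1,0}\,x_{k+1}$, because $r_i=-a_{i0}<0$ for $i>k$. Together
with \eqref{LU} and \eqref{elim}, this yields
\[
LV_k\le-\eps\kappa R+\Big(\eps b-\frac{\td(k)}{2m_k}\Big)
+\Big(w_ka_{k,k+1}-\frac{u_{k+1}a_{k+1,0}}{2\eps}\Big)x_{k+1},
\]
where the last term is absent for $k=n$. We choose $\eps$ so small that all these
brackets are negative.

(b) Each function $\frac\eps2u_ix_i-w_i\ln(x_i/\eta)$ is bounded below, so we can
choose $M$ such that $V_k\ge1+\eps U/2$ for all $k$. Likewise $V_n-c\rho$ is bounded
below for small $c$. As $V_n\ge1$, this gives $V_n\ge c\rho$ with a smaller $c$. Next,
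$LV_k$ is a linear combination of $1$, $x_i$, $a_{ii}x_i^2$ and $x_ix_{i+1}$, so it is
at most $CR$. Finally, $x_i\partial_iV_k$ is an affine function of $x_i$ alone, and
$1+|x|$ is bounded both by $CR$ and by $CV_j$.
\end{proof}

The functions $V_k$ will be combined by means of the following observation.

\begin{lemma}\label{lem:sum}
Let $W_0,\dots,W_n$ be smooth and $h_0,\dots,h_n$ be non-negative, with
\begin{equation}\label{triang}
LW_k\le C-ch_k+C\sum_{j<k}h_j,\qquad0\le k\le n .
\end{equation}
Then for small $\lambda\in(0,1)$, the function $W=\sum_k\lambda^kW_k$ satisfies
$LW\le C'-c'\sum_kh_k$ for some $c',C'>0$.
\end{lemma}

\begin{proof}
Multiply \eqref{triang} by $\lambda^k$ and sum over $k$. The coefficient of $h_j$ is at
most $\lambda^j\big(-c+C\lambda/(1-\lambda)\big)$, which is negative for small
$\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
We check \eqref{triang} for $W_k=V_k^q$ and $h_k=RV_k^{q-1}$. We have
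\[
LW_k=qV_k^{q-1}\Lambda_k,\qquad\text{where}\quad
\Lambda_k=LV_k+\frac{q-1}2\,\frac{\Gamma(V_k)}{V_k}.
\]

Let $k=0$. Then $V_0=M+sU$ with $s=\eps+1/\eps$, so
$\Gamma(V_0)/V_0\le s\sum_i\sigma_i^2u_ix_i$, and \eqref{LU} gives
$\Lambda_0\le s(b-\kappa R)$. Since $V_0$ is bounded on $\{\kappa R\le2b\}$, we obtain
$LW_0\le C-ch_0$.

Let $k\ge1$, and let $N\ge1$ be a large constant. Where $V_k>N\max(V_0,V_{k-1})$,
Lemma~\ref{lem:V}(a) and the bound $\Gamma(V_k)\le CRV_0$ give
\[
\Lambda_k\le-\eps\kappa R+\frac CNR\le-\frac{\eps\kappa}2R,
\]
so that $LW_k\le-ch_k$. At all other points $h_k\le N^{q-1}(h_0+h_{k-1})$, while
$LW_k\le Ch_k$ by Lemma~\ref{lem:V}(b). Thus \eqref{triang} holds in both cases.

Let $W=\sum_k\lambda^kV_k^q$ be given by Lemma~\ref{lem:sum}. Then $W\ge V_0^q\ge1$ and
$W\ge\lambda^nV_n^q\ge c\rho^q$. Since $R\ge1$, we also have
$\sum_kh_k\ge\max_kV_k^{q-1}\ge cW^{1-1/q}$, and the drift inequality follows.
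\end{proof}

\subsection{Proof of Theorem~\ref{thm:pers}}

The function $W$ of Proposition~\ref{prop:W} is proper and satisfies $LW\le C$. By
It\^o's formula, the probability that $W(X^x)$ reaches a level $K$ before time $t$ is at
most $(W(x)+Ct)/K$. Hence $X^x$ stays in $\Rpp$ for all time. In the coordinates
$Y_i=\ln X_i$, equation \eqref{model} reads
\[
dY=Z(Y)\,dt+\sum_i\sigma_ie_i\,dB^i,\qquad Z(y)=\tr-\sum_ie^{y_i}A_i .
\]

\begin{lemma}\label{lem:horm}
If $\sigma_j>0$ for some $j$, then $\mathfrak g$ spans $\RR^n$ at every point.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of linear combinations of elements of $\mathfrak g$ with
smooth coefficients. It has the same span as $\mathfrak g$ at each point. By the
Leibniz rule it is again a Lie algebra stable under $[\,\cdot\,,Z]$. So if a constant
field $v$ belongs to $\mathcal M$, then so do
\begin{equation}\label{brackets}
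[v,Z]=-\sum_iv_ie^{y_i}A_i\qquad\text{and}\qquad[v,[v,Z]]=-\sum_iv_i^2e^{y_i}A_i .
\end{equation}
Taking $v=e_j$ shows that $A_j\in\mathcal M$.

Suppose that $A_k\in\mathcal M$, and take $v=A_k$. By \eqref{column}, only
$i=k-1,k,k+1$ contribute to \eqref{brackets}, and the terms with $i=k$ already lie in
$\mathcal M$. If $1<k<n$, then $v_{k-1}>0>v_{k+1}$, so the pairs $(v_{k-1},v_{k+1})$
and $(v_{k-1}^2,v_{k+1}^2)$ are linearly independent. It follows that $A_{k-1}$ and
$A_{k+1}$ lie in $\mathcal M$. If $k\in\{1,n\}$, the first bracket alone gives the
neighbouring column. Thus $\mathcal M$ contains all the columns of the invertible
matrix $A$.
\end{proof}

Theorem~\ref{thm:horm} therefore applies to $Y$, and its conclusions carry over to $X$.
From now on $p_t$ denotes the transition density of $X$.

\begin{lemma}\label{lem:minor}
Condition \eqref{minor} holds.
\end{lemma}

\begin{proof}
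Let $p\in\Rpp$ be the zero of $\tF$. The density $p_1$ is continuous and is positive at
some pair $(p,z)$. So there are open sets $O\ni p$ and $O'\ni z$ such that $p_1\ge c$ on
$O\times O'$. By the Chapman--Kolmogorov equation, the inequality in \eqref{minor}
holds with
\[
\nu=c\,\mathrm{Leb}(\cdot\cap O'),\qquad g(x)=\sum_{l\ge1}2^{-l}P_l(x,O).
\]
The function $g$ is lower semicontinuous by Fatou's lemma, so it remains to show that
$g(x)>0$ for each $x$.

The solution of $\dot y=Z(y)$ with $y(0)=\ln x$ converges to $\ln p$
(Appendix~\ref{app:ode}), so $y(l)\in\ln O$ for some integer $l\ge1$. Let $\ell$ be a
Lipschitz constant of $Z$ on a ball containing the $1$-neighbourhood of $y([0,l])$, and
let $0<\zeta<1$. With positive probability,
$|\sum_i\sigma_ie_iB^i_t|\le\zeta e^{-\ell l}$ for all $t\le l$. On this event
Gronwall's lemma gives $|Y(t)-y(t)|\le\zeta$ for all $t\le l$. Taking $\zeta$ small, we
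get $P_l(x,O)>0$.
\end{proof}

By Proposition~\ref{prop:W} and Lemma~\ref{lem:minor}, Theorem~\ref{thm:FL}(a) applies.
It gives assertion (a) and, with $\beta=q$, convergence in total variation. Assertion
(b) follows from Lemma~\ref{lem:horm} and Theorem~\ref{thm:horm}.

Finally, let $f\in L^1(\Pi)$. Let $h(x)$ be the probability that, for some integer $T$,
the function $f(X^x(\cdot))$ is locally integrable on $[T,\infty)$ and
$t^{-1}\int_T^tf(X^x(s))\,ds\to\Pi f$. This event is invariant under time shifts, so
$h=P_th$. The measure $\Pi$ is ergodic because it is unique, so $\Pi h=1$ by Birkhoff's
theorem. Convergence in total variation now gives $h(x)=\lim_tP_th(x)=\Pi h=1$ for every
$x$, which proves (c). \qed

\section{Rate of convergence}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
(a) This is Theorem~\ref{thm:FL}(a) for the function of Proposition~\ref{prop:W}, since
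$W^{1-\beta/q}\ge c\rho^{q-\beta}$.

(b) We keep the functions $V_k$ and replace powers by exponentials. Let
$W_k=e^{\tau V_k}$ and $h_k=RW_k$, so that
\[
LW_k=\tau W_k\Big(LV_k+\frac\tau2\Gamma(V_k)\Big).
\]
By assumption $\sigma_i^2\le Ca_{ii}$ for all $i$, so Lemma~\ref{lem:V}(b) gives
$\Gamma(V_k)\le CR$. Fix $\tau>0$ such that $\tau\Gamma(V_k)\le\eps\kappa R$ for all $k$.

For $k=0$, \eqref{LU} bounds the bracket by $(\eps+1/\eps)(b-\kappa R/2)$. Since $W_0$
is bounded where $R$ is, $LW_0\le C-ch_0$. For $k\ge1$, Lemma~\ref{lem:V}(a) gives
$LW_k\le-ch_k$ where $V_k>V_{k-1}$. At all other points $h_k\le h_{k-1}$ and
$LW_k\le Ch_k$. Thus \eqref{triang} holds, and by Lemma~\ref{lem:sum} the function
$W=\sum_k\lambda^ke^{\tau V_k}\ge1$ satisfies $LW\le C-cW$. Moreover
$W\ge\lambda^ne^{\theta\rho}$ for some $\theta>0$, because $V_n\ge c\rho$. We conclude
by Theorem~\ref{thm:FL}(b).
\end{proof}

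\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:alg}}\label{app:alg}

For $k=1$, \eqref{elim} is the definition of $\tF_1$. To pass from $k-1$ to $k$, add
$w_k\tF_k$ to both sides. The terms in $x_{k-1}$ cancel, since
$w_ka_{k,k-1}=D_{k-1}/m_{k-1}$. By \eqref{rec}, the constant term and the coefficient of
$-x_k$ become
\[
\frac{\td(k-1)}{m_{k-1}}+w_k\tr_k=\frac{\td(k)}{m_k}
\qquad\text{and}\qquad
w_{k-1}a_{k-1,k}+w_ka_{kk}=\frac{D_k}{m_k}.
\]
This proves \eqref{elim}. If $Ax=0$, the linear part of \eqref{elim} gives successively
$x_n=0,\dots,x_1=0$, so $A$ is invertible.

Assume that $\td(n)>0$. Since $\tr_k<0$ for $k\ge2$, \eqref{rec} shows that $\td(k)>0$
implies $\td(k-1)>0$. By \eqref{elim} with $k=n$, the last coordinate of $p$ is
$p_n=\td(n)/D_n>0$. The equations
\[
a_{i,i-1}p_{i-1}=-\tr_i+a_{ii}p_i+a_{i,i+1}p_{i+1},\qquad i=n,\dots,2,
\]
then show that the other coordinates are positive. \qed

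\subsection{Convergence of the deterministic chain}\label{app:ode}

If $\td(n)>0$, every solution of $\dot x_i=x_i\tF_i(x)$ in $\Rpp$ converges to $p$.
This is classical, see \cite{Ha} and \cite[Section 5.3]{HS}, and we recall the proof.

Let $\gamma_i=2^iu_i$, so that $\gamma_{i+1}a_{i+1,i}=\gamma_ia_{i,i+1}$. Volterra's
function $H=\sum_i\gamma_i(x_i-p_i\ln x_i)$ is proper. Since $\tF(x)=-A(x-p)$, it
satisfies
\[
\dot H=\sum_i\gamma_i(x_i-p_i)\tF_i(x)=-\sum_i\gamma_ia_{ii}(x_i-p_i)^2\le0 .
\]
By LaSalle's principle, the $\omega$-limit set of a solution is a non-empty compact
invariant subset of $\Rpp$ on which $x_1=p_1$. Suppose that $x_i=p_i$ on this set for
all $i\le k$, where $k<n$. Then $\tF_k=0$ on it by invariance, and this forces
$x_{k+1}=p_{k+1}$. By induction the set is $\{p\}$. \qed

\end{document}
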